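\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{conjecture}[definition]{Conjecture}
\newtheorem{claim}[definition]{Claim}
\newtheorem{problem}[definition]{Problem}
\newtheorem{fact}[definition]{Fact}

\newcommand{\h}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ex}{\mathrm{ex}}

\begin{document}
\title{\bf\Large An even cycle theorem for hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The tight cycle $C_\ell^r$ is the $r$-graph formed by all sets of $r$ consecutive vertices in a cyclic order of $\ell$ vertices. Its Tur\'an problem is degenerate exactly when $r$ divides $\ell$. In this case, Conlon and Verstra\"ete proposed the bound $\ex(n,C_\ell^r)\le n^{r-1+O(1/\ell)}$, a hypergraph version of the Bondy--Simonovits Theorem. We prove that
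\[
\ex(n,C_\ell^r)\le n^{r-1+O(\log \ell/\ell)}.
\]
Thus the exponent tends to $r-1$, and the rate is best possible up to the factor $\log\ell$. The same bound holds for every tight subdivision of a fixed digraph whose paths have lengths at least $\ell$ and divisible by $r$. As a consequence, the $p$-norm Tur\'an problem for $C_\ell^r$ enters its star-like phase at $p=1+\ell^{-1+o(1)}$.

We also show that an $n$-vertex $r$-graph with no tight cycle of any length has at most $n^{r-1}(\log n)^{3+o(1)}$ edges, improving Letzter's bound of $O(n^{r-1}(\log n)^5)$.
\end{abstract}

\section{Introduction}

An \textbf{$r$-graph} $\h$ is a collection of $r$-subsets, called edges, of a finite vertex set $V(\h)$. For a family $\mathcal F$ of $r$-graphs, the \textbf{Tur\'an number} $\ex(n,\mathcal F)$ is the largest size of an $n$-vertex $r$-graph containing no member of $\mathcal F$. The family is \textbf{degenerate} if $\ex(n,\mathcal F)=o(n^r)$. By a theorem of Erd\H{o}s~\cite{Erd64}, this happens if and only if some member of $\mathcal F$ is $r$-partite.

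One of the basic results on degenerate problems is the Even Cycle Theorem of Bondy--Simonovits~\cite{BS74}, which states that $\ex(n,C_{2k})=O(n^{1+1/k})$. This paper concerns its analogue for hypergraphs. For $\ell>r$, the \textbf{tight cycle} $C^r_\ell$ has vertex set $\mathbb Z_\ell$ and edges $\{i+1,\dots,i+r\}$ for $i\in\mathbb Z_\ell$. It is $r$-partite if and only if $r$ divides $\ell$. The standard deletion method gives
\begin{equation}\label{equ:deletion}
\ex(n,C^r_\ell)=\Omega\left(n^{r-1+\frac{r-1}{\ell-1}}\right).
\end{equation}
The following upper bound was proposed by Conlon (see~\cite{MPS11,ST22}) and, with an explicit constant, by Verstra\"ete~\cite{Ver16}.

\begin{conjecture}[Conlon, Verstra\"ete]\label{CONJ:CV}
For every $r\ge3$ there is a constant $c$ such that $\ex(n,C^r_\ell)=O(n^{r-1+c/\ell})$ for every $\ell>r$ divisible by $r$.
\end{conjecture}

Earlier progress has been on two related problems. Sudakov--Tomon~\cite{ST22} and Letzter~\cite{Let23} showed that $n^{r-1+o(1)}$ edges force a tight cycle, but the length of their cycle may grow with $n$. Tomon~\cite{Tom24} obtained bounds with exponents tending to $r-1$ for simplicial cycles of fixed length, a more flexible class of hypergraphs which for $r=3$ consists of triangulated cylinders and M\"obius strips. For $C^r_\ell$ itself, we know of no earlier upper bound whose exponent tends to $r-1$ as $\ell\to\infty$.

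Our main result gives such a bound. It falls short of Conjecture~\ref{CONJ:CV} by a factor of $\log\ell$ in the term $c/\ell$. All logarithms are natural.

\begin{theorem}\label{THM:cycle}
Let $r\ge3$ and let $\ell>r$ be divisible by $r$. Then
\[
\ex(n,C^r_\ell)=O\left(n^{r-1+10r^3\frac{\log\ell}{\ell}}\right).
\]
\end{theorem}

The proof applies to a much larger class of $r$-graphs. A \textbf{tight path of length} $t\ge0$ is a sequence $v_1\dots v_{t+r-1}$ of distinct vertices in which every $r$ consecutive vertices form an edge. It goes from the tuple $(v_1,\dots,v_{r-1})$ to the tuple $(v_{t+1},\dots,v_{t+r-1})$, and the vertices outside these two tuples are \textbf{internal}. Let $D$ be a loopless digraph, with parallel arcs allowed. A \textbf{tight subdivision} of $D$ is obtained by replacing the vertices of $D$ with pairwise disjoint ordered $(r-1)$-tuples, and replacing each arc with a tight path from its tail to its head, using new internal vertices for each arc. For example, tight subdivisions of directed cycles are tight cycles.

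\begin{theorem}\label{THM:subdivision}
Let $\ell\ge r\ge3$. Suppose that the $r$-graph $F$ is a tight subdivision of a digraph, and that the length of each of its subdividing paths is at least $\ell$ and divisible by $r$. Then
\[
\ex(n,F)=O\left(n^{r-1+5r^3\frac{\log\ell}{\ell}}\right).
\]
\end{theorem}

\noindent\textbf{Remarks.}
\begin{itemize}
\item The exponent in Theorem~\ref{THM:subdivision} does not depend on the digraph. For graphs, results of this kind are due to Kostochka--Pyber~\cite{KP88} and, with prescribed path lengths, to Jiang--Seiver~\cite{JS12}.
\item By~\eqref{equ:deletion}, in neither theorem can $\frac{\log\ell}{\ell}$ be replaced with $o(1/\ell)$.
\end{itemize}

Theorem~\ref{THM:cycle} also locates a phase transition. For $p\ge1$, let $\ex_p(n,F)$ be the maximum of the sum of the $p$-th powers of the vertex degrees over all $n$-vertex $F$-free $r$-graphs. Extending work of F\"uredi--K\"undgen~\cite{FK06}, Gao--Liu--Ma--Pikhurko~\cite{GLMP24} proved that if $F$ is $r$-partite and $\ex(n,F)=O(n^{r-1+\varepsilon})$ with $0<\varepsilon<1$, then for every $p>\frac1{1-\varepsilon}$,
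\begin{equation}\label{equ:GLMP}
\left(\tau_{\mathrm{ind}}(F)-1+o(1)\right)\binom n{r-1}^p\le \ex_p(n,F)\le\left(\tau_{\mathrm{part}}(F)-1+o(1)\right)\binom n{r-1}^p.
\end{equation}
Here $\tau_{\mathrm{ind}}(F)$ is the least size of a set meeting each edge exactly once, and $\tau_{\mathrm{part}}(F)$ is the least size of a part in an $r$-partition of $F$. Both equal $\ell/r$ for $C^r_\ell$, which is $r$-regular and has $\ell$ edges. On the other hand, convexity gives $\ex_p(n,F)\ge n(\ex(n,F)/n)^p$. Combining these facts with Theorem~\ref{THM:cycle} and~\eqref{equ:deletion}, we obtain the following.

\begin{corollary}\label{CORO:p-norm}
Let $r\ge3$, let $\ell>r$ be divisible by $r$, and suppose that $\varepsilon\coloneqq10r^3\frac{\log\ell}{\ell}<1$. Then
\[
\lim_{n\to\infty}\frac{\ex_p(n,C^r_\ell)}{\binom n{r-1}^p}=
\begin{cases}
\infty, &\text{if}\quad 1\le p<\frac{\ell-1}{\ell-r},\\[2pt]
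\frac\ell r-1, &\text{if}\quad p>\frac1{1-\varepsilon}.
\end{cases}
\]
In particular, for every fixed $p>1$, the second case applies to all sufficiently large $\ell$.
\end{corollary}

Finally, let $\mathcal C^r\coloneqq\{C^r_\ell\colon \ell>r\}$. The problem of estimating $\ex(n,\mathcal C^r)$ was raised by S\'os and by Verstra\"ete (see~\cite{MPS11,Ver16}). Huang--Ma~\cite{HM19} showed that the star is not extremal, and B.~Janzer~\cite{Jan21} proved the lower bound $\Omega(n^{r-1}\log n/\log\log n)$. Sudakov--Tomon~\cite{ST22} proved the upper bound $n^{r-1}e^{O(\sqrt{\log n})}$, which Letzter~\cite{Let23} improved to $O(n^{r-1}(\log n)^5)$. One of our lemmas gives a short proof of a better bound.

\begin{theorem}\label{THM:all-cycles}
For every $r\ge3$, we have $\ex(n,\mathcal C^r)=O\left(n^{r-1}(\log n)^3(\log\log n)^2\right)$.
\end{theorem}

The main obstacle in Theorem~\ref{THM:cycle} is that tight paths are directed. In a graph, two internally disjoint paths with the same ends form a cycle. For $r\ge3$, two tight paths arriving at the same tuple cannot be joined there. Expansion shows that paths of bounded length reach an $n^{-\delta}$ fraction of the relevant tuples, for a small $\delta>0$, but a digraph of this density need not have any directed cycle of bounded length.

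We overcome this by showing that tight paths can be followed \emph{backwards}. For every starting tuple $X$ there is a small exceptional set of edges with the following property. If $X$ and $X'$ both reach $Y$, and the path from $X'$ has no exceptional edge, then $X$ reaches $X'$. The path from $X$ to $X'$ is not assembled from the two given paths. It is chosen afresh at each step, and the path from $X'$ only guides its endpoint. This reduces the problem to finding pairs with many common out-neighbours, which can be done by convexity.

Section~\ref{SEC:prelim} contains notation and standard tools. The expansion and reversal lemmas are proved in Section~\ref{SEC:lemmas}. We prove Theorems~\ref{THM:cycle} and~\ref{THM:subdivision} in Section~\ref{SEC:main} and Theorem~\ref{THM:all-cycles} in Section~\ref{SEC:all}, and we list some open problems in Section~\ref{SEC:remarks}.

\section{Preliminaries}\label{SEC:prelim}

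In the proofs, asymptotic notation refers to $n\to\infty$, and implied constants may depend on all fixed parameters.

Let $\h$ be an $r$-partite $r$-graph with parts $V_i$, $i\in\mathbb Z_r$. A \textbf{face} of $\h$ is an $(r-1)$-subset of an edge, and $\partial\h$ is the set of faces. The \textbf{degree} of a face is the number of edges containing it. An edge is \textbf{incident} with a set $\R$ of faces if it contains a member of $\R$, and it is \textbf{spanned} by $\R$ if all of its faces belong to $\R$.

A face has \textbf{type} $i$ if it is disjoint from $V_i$. We always list the vertices of such a face in the order $V_{i+1},V_{i+2},\dots,V_{i-1}$. If $S$ is the face of type $i$ of an edge $e$, then the \textbf{successor} of $S$ in $e$ is the face of type $i+1$ of $e$. We identify $e\setminus S$ with its only vertex.

A \textbf{path from $X$ to $Y$}, where $X,Y\in\partial\h$, is a tight path from $X$ to $Y$ with both faces ordered as above. Its vertices run cyclically through the parts, so its length is congruent modulo $r$ to the type of $Y$ minus the type of $X$. If its length is $t$, then it has exactly $t$ vertices outside $X$ and exactly $t$ vertices outside $Y$. If $t\ge r-1$, then $X\cap Y=\emptyset$. A path \textbf{avoids} a vertex set $Z$ if none of its vertices lies in $Z$.

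\begin{fact}\label{FACT:append}
Let $P$ be a path of length $t$ from $X$ to $S$, and let $e\supseteq S$ be an edge such that $e\setminus S$ is not on $P$. Then appending $e\setminus S$ to $P$ gives a path of length $t+1$ from $X$ to the successor of $S$ in $e$.
\end{fact}

We use a version of the $\alpha$-maximal (hyper)graphs of Tomon~\cite{Tom24}. For $\alpha>0$, a nonempty $r$-partite $r$-graph $\h$ is \textbf{$\alpha$-maximal} if
\[
\frac{|\h'|}{|\partial\h'|^{1+\alpha}}\le\frac{|\h|}{|\partial\h|^{1+\alpha}}\quad\text{for every nonempty }\h'\subseteq\h.
\]
Whenever $\h$ is $\alpha$-maximal, we write
\[
N\coloneqq|\partial\h|\quad\text{and}\quad d\coloneqq|\h|/N.
\]

\begin{proposition}\label{PROP:maximal}
Let $\alpha>0$. Every nonempty $n$-vertex $r$-graph $\G$ contains an $\alpha$-maximal subgraph with
\begin{equation}\label{equ:maximal}
dN^{-\alpha}\ge\frac{r!}{r^r}\cdot\frac{|\G|}{n^{(r-1)(1+\alpha)}}.
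\end{equation}
Moreover, every $\alpha$-maximal $r$-graph $\h$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item\label{max:span} Every $\R\subseteq\partial\h$ spans at most $dN^{-\alpha}|\R|^{1+\alpha}$ edges.
\item\label{max:incident} Every $\R\subseteq\partial\h$ is incident with at least $d|\R|$ edges.
\item\label{max:N} $N\ge d$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{PROP:maximal}]
A random partition gives an $r$-partite subgraph of $\G$ with at least $\frac{r!}{r^r}|\G|$ edges. It has at most $n^{r-1}$ faces. Among its nonempty subgraphs, one maximizing $|\h|/|\partial\h|^{1+\alpha}=dN^{-\alpha}$ satisfies~\eqref{equ:maximal}.

Part~\ref{max:span} follows by applying the definition to the set of edges spanned by $\R$. By~\ref{max:span}, the set $\partial\h\setminus\R$ spans at most $d(N-|\R|)$ edges, which gives~\ref{max:incident}. In particular, every face has degree at least $d$. Its successors in different edges are distinct, and~\ref{max:N} follows.
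\end{proof}

We also need a well-known consequence of the set-pairs inequality of Bollob\'as~\cite{Bol65}. Subfamilies of this kind were used by Monien~\cite{Mon85} in algorithms for finding long paths.

\begin{proposition}\label{PROP:representative}
Let $\mathcal A$ be a finite family of sets, each of size at most $a$, and let $b\ge0$ be an integer. Then there is $\mathcal A'\subseteq\mathcal A$ with $|\mathcal A'|\le\binom{a+b}{a}$ such that every set of size at most $b$ that is disjoint from some member of $\mathcal A$ is disjoint from some member of $\mathcal A'$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{PROP:representative}]
Let $\{A_1,\dots,A_m\}$ be a minimal subfamily with the stated disjointness property. By minimality, there are sets $Z_1,\dots,Z_m$ of size at most $b$ such that $A_i\cap Z_j=\emptyset$ if and only if $i=j$. Bollob\'as' inequality states that every such system has $m\le\binom{a+b}a$.
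\end{proof}

\section{Expanding and reversing tight paths}\label{SEC:lemmas}

The first lemma shows that short paths reach many faces. It is in the spirit of the expansion arguments in~\cite{ST22,Let23,Tom24}. We need it for subgraphs of an $\alpha$-maximal $r$-graph and in the presence of forbidden vertices.

\begin{lemma}\label{LEMMA:expansion}
Let $\h$ be $\alpha$-maximal, let $0<\beta\le1$ and $\theta>0$, let $j\ge1$ be an integer, and put $k\coloneqq(r-1)j$. Let $\h'\subseteq\h$ be such that every $\R\subseteq\partial\h'$ is incident with at least $\beta d|\R|$ edges of $\h'$. Suppose that $X\in\partial\h'$ and that $Z$ is a vertex set disjoint from $X$ with
\[
k+|Z|\le\theta dN^{-\alpha}.
\]
Then at least
\[
\left(\frac{\beta}{1+\theta}\right)^{1/\alpha}N^{1-(1+\alpha)^{-j}}
\]
faces can be reached from $X$ by paths in $\h'$ that have length at most $k$ and avoid $Z$.
\end{lemma}

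\begin{proof}[Proof of Lemma~\ref{LEMMA:expansion}]
For every face $S$ that can be reached by such a path, fix a shortest one and call it $P_S$. For $0\le i\le j$, let $\R_i$ be the set of faces $S$ for which $P_S$ has length at most $(r-1)i$. Say that an edge $e\supseteq S$ is \textbf{blocked at $S$} if $e\setminus S$ lies in $V(P_S)\cup Z$. At most $k+|Z|$ edges are blocked at each face.

Let $i<j$, and let $e\in\h'$ be an edge that is incident with $\R_i$ and is not blocked at any face in $\R_{i+1}$. If $S\in\R_{i+1}$ is a face of $e$, then by Fact~\ref{FACT:append}, the successor of $S$ in $e$ can be reached by a path that avoids $Z$ and is one edge longer than $P_S$. Starting from a face of $e$ in $\R_i$ and applying this $r-1$ times, we see that $e$ is spanned by $\R_{i+1}$. Hence, by Proposition~\ref{PROP:maximal}~\ref{max:span},
\[
\beta d|\R_i|\le dN^{-\alpha}|\R_{i+1}|^{1+\alpha}+(k+|Z|)|\R_{i+1}|\le(1+\theta)dN^{-\alpha}|\R_{i+1}|^{1+\alpha}.
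\]
With $x_i\coloneqq\log(N/|\R_i|)$ and $c\coloneqq\log\frac{1+\theta}{\beta}>0$, this reads $x_{i+1}\le\frac{x_i+c}{1+\alpha}$. Since $x_0=\log N$, we obtain
\[
x_j\le(1+\alpha)^{-j}\log N+\frac c\alpha,
\]
which is the required bound.
\end{proof}

The next lemma is the key to Theorems~\ref{THM:cycle} and~\ref{THM:subdivision}. Note that the paths $P$ and $Q$ in its statement may intersect arbitrarily.

\begin{lemma}[Reversal Lemma]\label{LEMMA:reversal}
Let $\h$ be an $r$-partite $r$-graph, let $L\ge r$ be an integer, and let $X\in\partial\h$. Then there is a set $\B_X\subseteq\h$ with
\[
|\B_X|\le2L^28^L\,|\partial\h|
\]
such that the following holds for all $X',Y\in\partial\h$, every integer $k\ge1$, and every vertex set $Z$ with $|Z|\le L$. Suppose that
\begin{enumerate}[label=(\roman*)]
\item $X'$ has the same type as $X$, and $X'\ne Y$;
\item there are paths $P$ from $X$ to $Y$ and $Q$ from $X'$ to $Y$, both of length at most $k$ and both avoiding $Z$;
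\item no edge of $Q$ belongs to $\B_X$.
\end{enumerate}
Then for every multiple $m$ of $r$ with $rk\le m\le L$, there is a path of length exactly $m$ from $X$ to $X'$ that avoids $Z$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LEMMA:reversal}]
For every $S\in\partial\h$ and every integer $0\le t<L$, apply Proposition~\ref{PROP:representative}, with $a=2L$ and $b=L$, to the vertex sets of all paths of length $t$ from $X$ to $S$. We obtain a family $\mathcal P(S,t)$ of at most $\binom{3L}{L}\le8^L$ such paths. Whenever some path of length $t$ from $X$ to $S$ avoids a given set of at most $L$ vertices, so does some member of $\mathcal P(S,t)$.

Let $\B_X$ consist of the edges $e$ for which there are a face $S\subseteq e$ and an integer $0\le t<L$ such that $e\setminus S$ lies on a member of $\mathcal P(S,t)$. Each face accounts for at most $L\cdot8^L\cdot2L$ edges, so $\B_X$ has the required size.

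Now fix $Z$ with $|Z|\le L$. Call a pair $(S,t)$ \textbf{attainable} if some path of length $t$ from $X$ to $S$ avoids $Z$.

\begin{claim}\label{CLAIM:turn}
Suppose that $(S,t)$ is attainable with $t<L$, and that $e\in\h\setminus\B_X$ contains $S$ and is disjoint from $Z$. Let $S^+$ be the successor of $S$ in $e$. Then $(S^+,t+1)$ is attainable.
\end{claim}

\begin{proof}[Proof of Claim~\ref{CLAIM:turn}]
Some member of $\mathcal P(S,t)$ avoids $Z$. Since $e\notin\B_X$, this path does not contain $e\setminus S$. As $e\setminus S$ is not in $Z$, the claim follows from Fact~\ref{FACT:append}.
\end{proof}

Claim~\ref{CLAIM:turn} may be applied repeatedly with the same edge $e$, because each application selects a new path. Let $X'=S_0,S_1,\dots,S_q=Y$ be the consecutive faces along $Q$, and let $e_i\coloneqq S_{i-1}\cup S_i$ be its edges, where $1\le q\le k$. Every $e_i$ is disjoint from $Z$ and lies outside $\B_X$. The face $S_i$ is the successor of $S_{i-1}$ in $e_i$, so taking successors in $e_i$ a further $r-1$ times leads from $S_i$ back to $S_{i-1}$.

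Let $t_0\le k$ be the length of $P$, so that $(Y,t_0)$ is attainable. Apply Claim~\ref{CLAIM:turn} exactly $r-1$ times with each of $e_q,e_{q-1},\dots,e_1$ in turn. This shows that $(X',t_1)$ is attainable, where
\[
t_1\coloneqq t_0+(r-1)q\le rk\le m\le L.
\]
Since $X$ and $X'$ have the same type, $r$ divides $t_1$, and hence $r$ divides $m-t_1$. So $m-t_1$ further applications of Claim~\ref{CLAIM:turn} with the edge $e_1$ show that $(X',m)$ is attainable.
\end{proof}

\section{Proofs of Theorems~\ref{THM:cycle} and~\ref{THM:subdivision}}\label{SEC:main}

Both theorems follow from the next proposition.

\begin{proposition}\label{PROP:main}
Let $r\ge3$ and $0<\varepsilon<1$, and put
\[
j\coloneqq\left\lceil\frac{4r}{\varepsilon}\log\frac{10r}{\varepsilon}\right\rceil\quad\text{and}\quad k\coloneqq(r-1)j.
\]
Let $F$ be a tight subdivision of a digraph $D$ in which the length of every subdividing path is at least $rk$ and divisible by $r$. Then, for all sufficiently large $n$, every $n$-vertex $r$-graph $\G$ with at least $n^{r-1+\varepsilon}$ edges contains $F$.
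\end{proposition}

\begin{proof}[Proof of Proposition~\ref{PROP:main}]
Let
\[
\alpha\coloneqq\frac{\varepsilon}{2r},\qquad \mu\coloneqq n^{-\varepsilon/9},\qquad L\coloneqq\max\{|V(F)|,\,rk\}.
\]
By Proposition~\ref{PROP:maximal}, for large $n$ there is an $\alpha$-maximal $\h\subseteq\G$ with
\begin{equation}\label{equ:parameters}
n^{r-1}\ge N\ge d\ge dN^{-\alpha}\ge\frac{r!}{r^r}\,n^{\varepsilon-(r-1)\alpha}\ge n^{\varepsilon/2}.
\end{equation}
We first construct a large system of paths that is evenly spread over the edges and vertices of $\h$. Let $\mathcal P$ be an inclusion-maximal family of paths in $\h$, each of length at most $k$, subject to the following conditions.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} For all $X,Y\in\partial\h$, at most one member of $\mathcal P$ goes from $X$ to $Y$. If there is one, we denote it by $P_{XY}$.
\item\label{P2} Every edge lies on at most $\lceil4kN/d\rceil$ members of $\mathcal P$.
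\item\label{P3} For every $X\in\partial\h$, every vertex outside $X$ lies on at most $\lceil\mu^4N\rceil$ members of $\mathcal P$ that start at $X$.
\end{enumerate}
By~\eqref{equ:parameters}, the bounds in~\ref{P2} and~\ref{P3} are at most $5kN/d$ and $2\mu^4N$, respectively.

\begin{claim}\label{CLAIM:many-paths}
We have $|\mathcal P|\ge\mu N^2/2$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{CLAIM:many-paths}]
Since $|\mathcal P|\le N^2$, at most $\frac{kN^2}{4kN/d}=\frac{dN}4$ edges attain the bound in~\ref{P2}. Delete these edges. Then, as long as some face has degree less than $d/4$, delete all edges containing it. This removes at most $dN/4$ further edges, so the remaining $r$-graph $\h'$ has at least $dN/2$ edges. By Proposition~\ref{PROP:maximal}~\ref{max:span}, we have $|\partial\h'|\ge N/2$. Every face of $\h'$ has degree at least $d/4$ in $\h'$, so every $\R\subseteq\partial\h'$ is incident with at least $\frac{d}{4r}|\R|$ edges of $\h'$.

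Fix $X\in\partial\h'$, and let $Z$ be the set of vertices outside $X$ that attain the bound in~\ref{P3} for $X$. At most $N$ members of $\mathcal P$ start at $X$, and each has at most $k$ vertices outside $X$. Hence $|Z|\le k\mu^{-4}=kn^{4\varepsilon/9}$, and~\eqref{equ:parameters} gives $k+|Z|\le dN^{-\alpha}$. The choice of $j$ gives
\[
(1+\alpha)^j\ge e^{\alpha j/2}\ge\frac{10r}{\varepsilon}.
\]
By Lemma~\ref{LEMMA:expansion} with $\beta=\frac1{4r}$ and $\theta=1$, at least
\[
(8r)^{-1/\alpha}\,n^{-\varepsilon/10}N\ge\mu N
\]
faces $Y$ can be reached from $X$ by a path in $\h'$ that has length at most $k$ and avoids $Z$. Adding any one such path to $\mathcal P$ would preserve~\ref{P2} and~\ref{P3}. By maximality, $P_{XY}$ therefore exists for each of these faces $Y$. Summing over $X\in\partial\h'$ proves the claim.
\end{proof}

For every $X\in\partial\h$, let $\B_X$ be the set given by Lemma~\ref{LEMMA:reversal}. A \textbf{fork} is a triple $(X,X',Y)$ of faces, not necessarily distinct, such that $P_{XY}$ and $P_{X'Y}$ both exist. A fork is \textbf{clean} if $X'\ne Y$ and no edge of $P_{X'Y}$ belongs to $\B_X$. An ordered pair $(X,X')$ is \textbf{good} if there are at least $\mu^3N$ faces $Y$ for which $(X,X',Y)$ is a clean fork, and it is \textbf{bad} otherwise.

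\begin{claim}\label{CLAIM:good-pair}
Let $(X,X')$ be a good pair of faces of the same type, and let $Z$ be a set of at most $L$ vertices disjoint from $X\cup X'$. Then for every multiple $m$ of $r$ with $rk\le m\le L$, there is a path of length $m$ from $X$ to $X'$ that avoids $Z$. In particular, $X\cap X'=\emptyset$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{CLAIM:good-pair}]
By~\ref{P3}, the number of faces $Y$ for which $P_{XY}$ or $P_{X'Y}$ meets $Z$ is at most $2L\cdot2\mu^4N<\mu^3N$. So there is a clean fork $(X,X',Y)$ whose two paths avoid $Z$, and Lemma~\ref{LEMMA:reversal} gives the required path. Taking $Z=\emptyset$ and $m=rk\ge r-1$ shows that $X\cap X'=\emptyset$.
\end{proof}

Let $s\coloneqq|V(D)|$. The next claim is a simple application of Dependent Random Choice (see~\cite{FS11}).

\begin{claim}\label{CLAIM:terminals}
There are faces $X_1,\dots,X_s$ of the same type such that $(X_a,X_b)$ is good whenever $a\ne b$.
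\end{claim}

\begin{proof}[Proof of Claim~\ref{CLAIM:terminals}]
By~\ref{P2} and~\eqref{equ:parameters}, the number of forks that are not clean is at most
\[
N^2+\sum_{X\in\partial\h}|\B_X|\cdot\frac{5kN}{d}=O\left(\frac{N^3}{d}\right)=O\left(n^{-\varepsilon/2}N^3\right),
\]
which is less than $\mu^3N^3$ for large $n$. By definition, at most $\mu^3N^3$ clean forks $(X,X',Y)$ have $(X,X')$ bad. So, in total, at most $2\mu^3N^3$ forks begin with a bad pair.

For $Y\in\partial\h$, let $U_Y\coloneqq\{X\in\partial\h\colon P_{XY}\text{ exists}\}$. By Claim~\ref{CLAIM:many-paths} and the Cauchy--Schwarz Inequality, the number of forks is
\[
\sum_{Y\in\partial\h}|U_Y|^2\ge\frac{|\mathcal P|^2}{N}\ge\frac{\mu^2N^3}{4}.
\]
Hence there is a face $Y$ such that $U_Y\neq\emptyset$ and at most $8\mu|U_Y|^2$ pairs in $U_Y\times U_Y$ are bad. Sample $rs$ faces from $U_Y$ uniformly and independently. With probability at least $1-8\mu(rs)^2>0$, every ordered pair of samples with different indices is good. By the Pigeonhole Principle, $s$ of the samples have the same type.
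\end{proof}

By Claim~\ref{CLAIM:good-pair}, the faces $X_1,\dots,X_s$ are pairwise disjoint. We use them, in their prescribed orders, as the tuples representing the vertices of $D$, and we embed the subdividing paths of $F$ one at a time. To embed a path of length $m$ from $X_a$ to $X_b$, let $Z$ consist of the vertices outside $X_a\cup X_b$ that lie in some $X_i$ or on a path already embedded. Then $|Z|\le L$ and $rk\le m\le L$, so Claim~\ref{CLAIM:good-pair} provides a path of length $m$ from $X_a$ to $X_b$ whose internal vertices are all new. The union of these paths and the faces $X_1,\dots,X_s$ is a copy of $F$.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{THM:cycle} and~\ref{THM:subdivision}]
The integer $k$ in Proposition~\ref{PROP:main} satisfies
\begin{equation}\label{equ:k}
rk\le\frac{5r^3}{\varepsilon}\log\frac{10r}{\varepsilon}.
\end{equation}
For Theorem~\ref{THM:subdivision}, let $\varepsilon\coloneqq5r^3\frac{\log\ell}{\ell}$. We may assume that $\varepsilon<1$, as otherwise the bound is trivial. Since $10r/\varepsilon\le\ell$, it follows from~\eqref{equ:k} that $rk\le\ell$. So Proposition~\ref{PROP:main} applies to $F$.

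For Theorem~\ref{THM:cycle}, let $\varepsilon\coloneqq10r^3\frac{\log\ell}{\ell}$, and again assume that $\varepsilon<1$. Now~\eqref{equ:k} gives $2rk\le\ell$. The cycle $C^r_\ell$ is the tight subdivision of the directed $2$-cycle with paths of lengths $rk$ and $\ell-rk$. Both lengths are at least $rk$ and divisible by $r$, so Proposition~\ref{PROP:main} applies.
\end{proof}

\section{Proof of Theorem~\ref{THM:all-cycles}}\label{SEC:all}

When the length of the cycle may depend on $n$, Lemma~\ref{LEMMA:expansion} gives paths to almost all faces, and no reversal is needed.

\begin{proof}[Proof of Theorem~\ref{THM:all-cycles}]
Let $n$ be large, and let $\G$ be an $n$-vertex $r$-graph with at least $Cn^{r-1}(\log n)^3(\log\log n)^2$ edges, where $C$ is sufficiently large in terms of $r$. Put
\[
\alpha\coloneqq\frac1{(r-1)\log n},\qquad\theta\coloneqq\frac{\alpha}{100},\qquad j\coloneqq\left\lceil\frac2\alpha\log\frac{100}{\alpha}\right\rceil,\qquad k\coloneqq(r-1)j.
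\]
Then $n^{(r-1)\alpha}=e$ and $k=O(\log n\log\log n)$. By Proposition~\ref{PROP:maximal} and the choice of $C$, there is an $\alpha$-maximal $\h\subseteq\G$ with
\begin{equation}\label{equ:parameters-2}
N\ge d\ge dN^{-\alpha}\ge\frac{11k^2}{\theta}.
\end{equation}

For each $X\in\partial\h$, choose an inclusion-maximal family of paths of length at most $k$ that start at $X$ and end at distinct faces, such that every vertex outside $X$ lies on at most $\lceil\frac N{10k}\rceil$ of them. Denote the path ending at $Y$, if there is one, by $P_{XY}$.

\begin{claim}\label{CLAIM:most}
For every $X\in\partial\h$, the path $P_{XY}$ exists for at least $0.98N$ faces $Y$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{CLAIM:most}]
Let $Z$ be the set of vertices outside $X$ that lie on exactly $\lceil\frac N{10k}\rceil$ of the paths chosen for $X$. Then $|Z|\le10k^2$, so $k+|Z|\le\theta dN^{-\alpha}$ by~\eqref{equ:parameters-2}. By Proposition~\ref{PROP:maximal}~\ref{max:incident}, we may apply Lemma~\ref{LEMMA:expansion} with $\h'=\h$ and $\beta=1$. Since $(1+\alpha)^j\ge100/\alpha$ and $\log N\le1/\alpha$, at least
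\[
(1+\theta)^{-1/\alpha}N^{1-(1+\alpha)^{-j}}\ge e^{-1/100}\cdot e^{-1/100}\,N>0.98N
\]
faces $Y$ can be reached from $X$ by a path that has length at most $k$ and avoids $Z$. By maximality, $P_{XY}$ exists for each of them.
\end{proof}

Choose $X_1,X_2,X_3\in\partial\h$ uniformly and independently, with indices taken modulo $3$, and write $P_i\coloneqq P_{X_iX_{i+1}}$ when this path exists. Consider the following events.
\begin{itemize}
\item Some $P_i$ does not exist. By Claim~\ref{CLAIM:most}, this has probability at most $0.06$.
\item For some $i$, the paths $P_i$ and $P_{i+1}$ exist and share a vertex outside $X_{i+1}$. Given $X_i$ and $X_{i+1}$, the path $P_i$ has at most $k$ vertices outside $X_{i+1}$. Each of them lies on $P_{i+1}$ for at most $\frac N{10k}+1$ choices of $X_{i+2}$. So this event has probability at most $0.3+3k/N$.
\item The three faces lie in a common edge. This has probability at most $r^3dN/N^3\le r^3/N$.
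\end{itemize}
By~\eqref{equ:parameters-2}, these probabilities sum to less than $1$. Fix an outcome in which none of the events occurs.

The three sets $V(P_i)\setminus X_i$ are then pairwise disjoint. Concatenating $P_1,P_2,P_3$ gives a sequence that consists of $X_1$ followed by $m$ distinct vertices, where $m$ is the sum of the three lengths. This sequence ends with $X_1$, and every $r$ consecutive vertices in it form an edge. In particular, $r$ divides $m$. If $m\in\{0,r\}$, then $X_1,X_2,X_3$ lie in a common edge, which was excluded. Hence $m\ge2r$, and the $m$ vertices, taken in cyclic order, form a copy of $C^r_m$.
\end{proof}

\section{Concluding remarks}\label{SEC:remarks}

The factor $\log\ell$ in Theorem~\ref{THM:cycle} enters at one place. Lemma~\ref{LEMMA:reversal} increases lengths by only a factor of $r$, but the proof of Claim~\ref{CLAIM:terminals} requires the paths to join a fraction of all pairs of faces that is much larger than $d^{-1/2}$. Lemma~\ref{LEMMA:expansion} needs on the order of $\varepsilon^{-1}\log\varepsilon^{-1}$ steps to guarantee this. Conjecture~\ref{CONJ:CV} is thus not settled by our argument, and it is natural to ask the same question for subdivisions.

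\begin{problem}
Can $\frac{\log\ell}{\ell}$ be replaced with $O_r(1/\ell)$ in Theorems~\ref{THM:cycle} and~\ref{THM:subdivision}?
\end{problem}

By~\eqref{equ:GLMP}, a positive answer would place the transition in Corollary~\ref{CORO:p-norm} at $p=1+\Theta(1/\ell)$.

For the family of all tight cycles, Theorem~\ref{THM:all-cycles} and the construction in~\cite{Jan21} leave the power of $\log n$ between $1$ and $3$. Two of our three logarithmic factors come from keeping the vertices of the cycle distinct.

\begin{problem}
Is it true that $\ex(n,\mathcal C^r)=n^{r-1}(\log n)^{1+o(1)}$ for every $r\ge3$?
\end{problem}

\end{document}
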